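\documentclass[10pt]{amsart}
\usepackage{latexsym, amssymb, eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{convention}[thm]{Convention}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Los}{{\L}o{\'s}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\EP}{\operatorname{EP}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_2}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\Tf}{T^*_{feq}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{Using Distributions to Rule Out Exact Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}


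\begin{abstract}
Kaplan, Ramsey, and Shelah proved that countable simple unstable theories have PC-exact saturation at every singular cardinal $\kappa$ of uncountable cofinality for which $2^\kappa=\kappa^+$ and $\square_\kappa$ hold. They asked whether the same is true of NSOP$_1$ theories. In this paper we show that this extension is not a theorem of ZFC. It fails at $\kappa=\aleph_{\omega_1}$ in a ccc extension of $L$, and the counterexample is the generic theory of parameterized equivalence relations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A structure is \emph{exactly $\kappa$-saturated} if it is $\kappa$-saturated but not $\kappa^+$-saturated. When $\kappa$ is singular, the existence of such models depends on the classification-theoretic properties of the theory (see [KSS17]). This paper concerns the version of the problem for pseudo-elementary classes. A countable complete theory $T$ has \emph{PC-exact saturation at $\kappa$} if every consistent countable theory $T_1\supseteq T$, in a possibly larger vocabulary, has a model whose reduct to the vocabulary of $T$ is exactly $\kappa$-saturated.

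Malliaris and Shelah [MS17] showed that SOP$_2$ rules out PC-exact saturation at singular cardinals. In the other direction, Kaplan, Ramsey, and Shelah proved in Theorem 4 of [KRS20] that a countable simple unstable theory has PC-exact saturation at $\kappa$ whenever
\begin{equation} \label{e-krs}
\kappa \mbox{ is singular of uncountable cofinality,}\quad 2^\kappa=\kappa^+, \quad\mbox{and } \square_\kappa \mbox{ holds.}
\end{equation}
Question 6.1 of that paper asks whether the theorem is true for NSOP$_1$ theories.

We answer the question using $\Tf$, the generic theory of parameterized equivalence relations, which is unstable and NSOP$_1$. Write $\MA$ for Martin's axiom for $\aleph_2$ dense sets, and $\KH$ for the statement that there is a Kurepa tree. Our results are as follows.

\begin{itemize}
\item[A.] Theorem \ref{t-main}: Under $\MA$ and $\KH$, the theory $\Tf$ does not have PC-exact saturation at any singular cardinal of cofinality $\omega_1$.
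\item[B.] Corollary \ref{c-krs}: If ZFC is consistent, then it is consistent that $\kappa=\aleph_{\omega_1}$ is a strong limit cardinal satisfying (\ref{e-krs}), and $\Tf$ does not have PC-exact saturation at $\kappa$. So the theorem of [KRS20] cannot be extended to NSOP$_1$ theories.
\end{itemize}

The theory $T_1$ that witnesses A is true arithmetic together with a copy of the countable model of $\Tf$. The proof has two halves.

\begin{itemize}
\item[C.] Corollary \ref{c-chains}: Under $\MA$ and $\KH$, if the $\Tf$-reduct of a model of $T_1$ is $\aleph_3$-saturated, then every increasing $\omega_1$-chain of internal sequences has an internal upper bound.
\item[D.] Theorem \ref{t-glue}: In ZFC, if a model of $T_1$ has such upper bounds and $\kappa$ is singular of cofinality $\omega_1$, then $\kappa$-saturation of its $\Tf$-reduct implies $\kappa^+$-saturation.
\end{itemize}

Result B is a consistency result. We do not decide what happens under the GCH, or at cofinalities above $\omega_1$.

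The method resembles one used in the study of regular ultrapowers. In [Ke22], Keisler adapted the distributions of Malliaris [Ma12] to real-valued structures. An infinite set of conditions is spread over an index set so that a finite approximation is handled at each index. Saturation is then transferred between unrelated structures by cutting off truth values at a threshold. In Section 8 of [Ke22], for example, an upper bound for a chain in a tree is obtained by taking, at each index, the longest of finitely many comparable nodes.

A model of $T_1$ need not be an ultrapower, so it comes with no index set. We distribute the diagram of one structure of cardinality $\aleph_2$ over $\BN$, and evaluate the distribution at a nonstandard integer. The structure is a graph whose labels carry two numerical predicates. Under the map $k\mapsto 2^{-k}$ these are real-valued predicates in the sense of [Ke22], and we will cut both off at one infinitesimal threshold. Saturation of $\Tf$ does not directly make the finitely many nodes at an index comparable. It does allow us to divide them among the vertices of the graph so that each vertex receives a chain. A counting argument then shows that one of the $\aleph_2$ standard vertices receives an upper bound.

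Several ingredients have earlier sources. In ultrapowers, the link between $\Tf$ and internal maps is due to Malliaris [Ma12] and to Malliaris and Shelah [MS15]. Upper bounds for chains are the treetops of [MS16]. Kurepa-type families were used to prove regularity of ultrafilters by Benda and Ketonen [BK74]. Our thinning of a graph by finite conditions is in the spirit of Baumgartner's thinning of almost disjoint families [Ba76]. Lemma \ref{l-orient} uses the implication graph method for 2-satisfiability [APT79]. By contrast with C, the papers [DS04] and [SU08] show that under the GCH, saturation of a reduct without SOP$_2$ need not pass to the whole model.

\section{Preliminaries}

We refer to [Je03] for set theory. The theory $\Tf$ has unary predicates that divide the universe into \emph{parameters} and \emph{objects}, and a ternary predicate $E$. For each parameter $u$, $E_u$ is an equivalence relation on the objects. The finite structures of this kind form a Fra\"iss\'e class, and $\Tf$ is the theory of its limit $\cu F$. Thus $\Tf$ has quantifier elimination, and every one-point extension of a finite substructure of $\cu F$ is realized in $\cu F$. It has TP$_2$, so it is not simple.

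\begin{fact} (Corollary 6.20 of [CR16].) $\Tf$ is NSOP$_1$.
\end{fact}

\begin{convention}
We take the universe of $\cu F$ to be $\BN$, and put
$$\cu N=(\BN,+,\cdot,<,\cu F),\qquad T_1=\Th(\cu N).$$
From now on, $\cu M$ is a model of $T_1$ with universe $M$, and $\cu M^{feq}$ is its reduct to the vocabulary of $\Tf$. The letter $\lambda$ denotes an infinite cardinal.
\end{convention}

We identify $\BN$ with the standard part of $\cu M$. Definable means definable with parameters. A set, function, or sequence is \emph{internal} if it is coded by an element of $M$. So internal objects are finite in the sense of $\cu M$, and a definable subset of an internal set is internal.

\begin{rmk} \label{r-overspill} (Overspill.) If $k\in\BN$ and a definable subset of $M$ contains every standard $m\ge k$, then it contains the interval $[k,d]$ for some nonstandard $d$.
\end{rmk}

\begin{df}
$\cu M$ \emph{bounds $\omega_1$-chains} if whenever $\langle c_\alpha\rangle_{\alpha<\omega_1}$ are internal sequences and $c_\beta$ extends $c_\alpha$ for all $\alpha<\beta$, there is an internal sequence that extends every $c_\alpha$.
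\end{df}

Two sequences are \emph{comparable} if one extends the other. A subset of a partial order is \emph{centered} if each of its finite subsets has a common extension.

\begin{fact} \label{f-centered} (See [We84].) Under $\MA$, every ccc partial order of cardinality at most $\aleph_2$ is a union of countably many centered sets.
\end{fact}

\section{Saturation of $\Tf$ is an extension property}

\begin{df} $\cu M$ has the \emph{extension property} $\EP_\lambda$ if for every $A\subseteq M$ with $|A|\le\lambda$, every function $f\colon A\to M$ is the restriction of an internal function.
\end{df}

\begin{lemma} \label{l-EP} $\cu M^{feq}$ is $\lambda^+$-saturated if and only if $\cu M$ has $\EP_\lambda$.
\end{lemma}

\begin{proof}
Forward: In $\cu N$, let $u_k$ be the $k$-th parameter. Order the infinitely many classes of $E_{u_k}$ by their least elements, and let $o(k,l)$ be the least element of the $l$-th class. For an object $x$, let $F(x,k)$ be the $l$ such that $E_{u_k}(x,o(k,l))$. These functions are definable, so they have interpretations in $\cu M$.

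Let $|A|\le\lambda$ and $f\colon A\to M$. The parameters $u_a$ are distinct, so the set
$$\{E_{u_a}(x,o(a,f(a)))\colon a\in A\}$$
is finitely satisfiable in $\cu M^{feq}$. Hence there is an object $x_f$ with $F(x_f,a)=f(a)$ for all $a\in A$.

Apply this also to a function $f_0$ such that $f_0(a)>F(y,a)$ for every object $y\le a$. Then $x_{f_0}>a$ for all $a\in A$. So the restriction of $F(x_f,\cdot)$ to $[0,x_{f_0}]$ is an internal extension of $f$.

Reverse: Let $p(x)$ be a complete quantifier-free type of $\cu M^{feq}$ over a set $A$ with $|A|\le\lambda$. We may assume that $p$ contains $x\ne a$ for all $a\in A$.

Suppose $p$ says that $x$ is a parameter. Choose $f\colon A\to A$ so that for objects $a,b\in A$, we have $f(a)=f(b)$ exactly when $E_x(a,b)\in p$. Let $g\supseteq f$ be internal. In $\cu N$, and hence in $\cu M$, for each finite function $g$ there is a parameter $x\notin\dom g$ such that
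$$E_x(a,b)\Leftrightarrow g(a)=g(b)\qquad\mbox{for all objects } a,b\in\dom g.$$
This $x$ realizes $p$.

Suppose $p$ says that $x$ is an object. For a parameter $u\in A$, let $f(u)$ be an object $a\in A$ with $E_u(x,a)\in p$ if there is one, and let $f(u)=u$ otherwise. Define $f$ arbitrarily on the rest of $A$, and let $g\supseteq f$ be internal. By transfer from $\cu N$ there is an object $x\notin\dom g$ such that for each parameter $u\in\dom g$:
\begin{itemize}
\item If $g(u)$ is an object, then $E_u(x,g(u))$.
\item If not, then $\neg E_u(x,a)$ for all objects $a\in\dom g$.
\end{itemize}
This $x$ realizes $p$.
\end{proof}

\begin{lemma} \label{l-basic} Suppose $\cu M$ has $\EP_\lambda$.
\begin{itemize}
\item[(i)] If $C,Z\subseteq M$ are disjoint and have cardinality at most $\lambda$, then some internal set contains $C$ and is disjoint from $Z$.
\item[(ii)] Every set of at most $\lambda$ nonstandard elements has a nonstandard lower bound.
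\end{itemize}
\end{lemma}

\begin{proof} (i): Extend the function with value $0$ on $C$ and value $1$ on $Z$, and take the preimage of $0$.

(ii): By (i), some internal set contains $\BN$ and omits the given elements. Take the least element outside that set.
\end{proof}

\section{Sparse graphs on a Kurepa tree} \label{s-graphs}

In this section we build the structure that will be distributed. It is a graph with two opposing properties. Its finite parts can be oriented so that each vertex receives only closely related labels. But in any orientation of the whole gra\mbox{}ph, some vertex receives uncountably many labels.

\begin{convention} In Sections \ref{s-graphs}--\ref{s-chains} we assume $\MA$ and $\KH$.
\end{convention}

Fix a tree $K\subseteq 2^{<\omega_1}$ that is closed under initial segments and has countable levels, and a set $W\subseteq 2^{\omega_1}$ of $\aleph_2$ branches through $K$. The elements of $K$ are called \emph{nodes}, and $\hgt(\nu)$ is the length of the node $\nu$. For distinct $v,w\in W$, let $v\wedge w$ be their longest common initial segment. Since level $\omega$ is countable, we may shrink $W$ so that every $v\wedge w$ has infinite height.

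We put two numerical predicates on $K$.
\begin{itemize}
\item Choose distinct $r_\nu\in 2^\BN$ for $\nu\in K$. For $\mu\ne\nu$, let $\Delta(\mu,\nu)$ be the least $k$ with $r_\mu(k)\ne r_\nu(k)$.
\item For each $\nu\in K$, choose an injection $\mu\mapsto e(\mu,\nu)$ from the proper initial segments of $\nu$ into $\BN$. Make it onto when $\nu$ has infinite height.
\end{itemize}

\begin{df} \label{d-close} A set $S$ of nodes is \emph{$n$-separated} if $\Delta(\mu,\nu)<n$ for all distinct $\mu,\nu\in S$. Nodes $\mu,\nu$ are \emph{$n$-close} if $\mu=\nu$, or one of $e(\mu,\nu)$, $e(\nu,\mu)$ is defined and is at most $n$.
\end{df}

Thus $S$ is $n$-separated exactly when $\nu\mapsto r_\nu\res n$ is injective on $S$.

By a \emph{graph} we mean a set of two-element subsets of $W$. The \emph{label} of the edge $\{v,w\}$ is $v\wedge w$. A walk $v_0,\ldots,v_m$ in a graph has the labels $\nu_i=v_{i-1}\wedge v_i$ for $1\le i\le m$.

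\begin{df} A walk is an \emph{arch} if $m\ge3$, the labels $\nu_1,\ldots,\nu_{m-1}$ are distinct, and $\nu_m=\nu_1$.
\end{df}

\begin{lemma} \label{l-arch}
\noindent\begin{itemize}
\item[(i)] If $m\ge1$ and a walk $v_0,\ldots,v_m$ has distinct labels, then its vertices are distinct, and $v_0\wedge v_m$ is an initial segment of each label.
\item[(ii)] In an arch, $v_1,\ldots,v_{m-1}$ are distinct and extend $\nu_1$, and $\nu_1\subsetneq\nu_i$ for $1<i<m$.
\item[(iii)] If a closed walk has positive length and its consecutive labels are distinct, then some segment of it is an arch.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Let $\nu$ be a label of least height $\alpha$. The ends of each edge agree below $\alpha$, so all the vertices and labels extend $\nu$. Hence $\nu$ is the only label of height $\alpha$, and the value at $\alpha$ changes exactly once along the walk. So $v_0\ne v_m$ and $v_0\wedge v_m=\nu$. The same argument applies to each segment of the walk, so the vertices are distinct.

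(ii): Apply (i) to $v_1,\ldots,v_{m-1}$. Both $v_1$ and $v_{m-1}$ extend $\nu_1=\nu_m$. Therefore $\nu_1\subseteq v_1\wedge v_{m-1}\subseteq\nu_i$ for $1<i<m$, and $\nu_i\ne\nu_1$ by definition.

(iii): By (i), some label is repeated. Choose $i<j$ with $\nu_i=\nu_j$ and $j-i$ minimal. Then $j-i\ge 2$, and $v_{i-1},\ldots,v_j$ is an arch.
\end{proof}

\begin{df} A graph is \emph{sparse} if for every $n\in\BN$ and every arch in the graph whose set of labels is $n$-separated, we have $e(\nu_1,\nu_2)\le n$. Let $\BP$ be the set of finite sparse graphs, where larger graphs are stronger conditions.
\end{df}

A single edge is sparse, and a graph is sparse if and only if all its finite subgraphs are.

\begin{lemma} \label{l-ccc} $\BP$ is ccc.
\end{lemma}

\begin{proof}
For $p\in\BP$, let $V_p$ be the set of ends of edges of $p$, and let
$$N_p=\{v\wedge w\colon v,w\in V_p,\ v\ne w\}.$$
Consider an uncountable set of conditions. After thinning it out, we may assume:
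\begin{itemize}
\item The sets $V_p$ form a delta system with root $V^*$, and the sets $N_p$ form a delta system with root $N^*$.
\item There is an $\ell\in\BN$ such that $e(\mu,\nu)\le \ell$ whenever $\mu\subsetneq\nu$ belong to the same $N_p$.
\end{itemize}
Take $\delta<\omega_1$ above the heights of the nodes in $N^*$. Only countably many nodes have height less than $\delta$. So after discarding countably many conditions, every node in $N_p\setminus N^*$ has height at least $\delta$.

There are only countably many isomorphism types of the finite data involved. Hence there are distinct conditions $p,q$ in our set, and a bijection $\pi\colon V_q\cup N_q\to V_p\cup N_p$, such that:
\begin{itemize}
\item $\pi$ is the identity on $V^*\cup N^*$ and sends the edges of $q$ onto the edges of $p$.
\item $\pi$ preserves $\wedge$, inclusion of nodes, and $e$.
\item $r_{\pi(\nu)}\res \ell=r_\nu\res \ell$ for all $\nu\in N_q$.
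\end{itemize}
Extend $\pi$ by the identity on $V_p\cup N_p$. We show that $p\cup q$ is sparse. Let $v_0,\ldots,v_m$ be an arch in $p\cup q$ whose set of labels is $n$-separated.

\medskip
\emph{Case 1: $\nu_1\in N^*$.} Then $\nu_1,\nu_2$ both belong to $N_p$ or both belong to $N_q$. So
$$e(\nu_1,\nu_2)=e(\pi(\nu_1),\pi(\nu_2))\le \ell.$$
If $n\ge \ell$ we are done. If $n<\ell$, then $\pi$ preserves $r_\nu\res n$. It is therefore injective on the set of labels of the arch, and the image of that set is $n$-separated. So $\pi(v_0),\ldots,\pi(v_m)$ is an arch in $p$ with labels $\pi(\nu_i)$. Since $p$ is sparse, $e(\pi(\nu_1),\pi(\nu_2))\le n$.

\medskip
\emph{Case 2: $\nu_1\notin N^*$.} By Lemma \ref{l-arch} (ii), every label of the arch has height at least $\delta$, and so lies in exactly one of $N_p,N_q$. Thus each edge of the arch lies in exactly one of $p,q$, and its label determines which. Call an index $0<i<m$ a \emph{switch} if the edges before and after $v_i$ lie in different conditions. The first and last edges have the same label, so the number of switches is even.

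If $i$ is a switch, then $v_i$ belongs to $V^*$ and extends $\nu_1$. The meet of two distinct elements of $V^*$ lies in $N^*$ and has height less than $\delta$. So at most one element of $V^*$ extends $\nu_1$. Since $v_1,\ldots,v_{m-1}$ are distinct, there is at most one switch, and hence there is none. The arch therefore lies in $p$ or in $q$, and $e(\nu_1,\nu_2)\le n$.
\end{proof}

An \emph{orientation} of a set of edges assigns each edge to one of its two ends.

\begin{thm} \label{t-graph} There is a sparse graph $H$ such that in every orientation of $H$, some vertex is assigned edges whose labels have heights unbounded in $\omega_1$.
\end{thm}

\begin{proof}
The union of a centered subset of $\BP$ is sparse. So by Fact \ref{f-centered} and Lemma \ref{l-ccc}, the complete graph on $W$ is a union of sparse graphs $H_k$, $k\in\BN$.

Suppose no $H_k$ is as required. Then for each $k$ there are an orientation of $H_k$ and a function $b_k\colon W\to\omega_1$ such that the labels assigned to $v$ have height less than $b_k(v)$. Put $b(v)=\sup_k b_k(v)<\omega_1$. Then
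$$\hgt(v\wedge w)<\max(b(v),b(w))\qquad\mbox{for all distinct } v,w\in W.$$
Since $|W|=\aleph_2$, the function $b$ has a constant value $\beta$ on an uncountable set. Level $\beta$ of $K$ is countable, so two members of that set agree below $\beta$. This is a contradiction.
\end{proof}

\begin{lemma} \label{l-orient} Let $G$ be a finite sparse graph whose set of labels is $n$-separated. Then $G$ has an orientation in which any two edges assigned to the same vertex have $n$-close labels.
\end{lemma}

\begin{proof}
An \emph{arc} is an ordered pair $(u,v)$ with $\{u,v\}\in G$. Form a directed graph on the arcs by putting $(u,v)\to(v,w)$ whenever $u\wedge v$ and $v\wedge w$ are not $n$-close.

A directed cycle would give a closed walk in $G$ in which consecutive labels are never $n$-close, and in particular are distinct. By Lemma \ref{l-arch} (iii), the walk would contain an arch. The first two labels of that arch are $n$-close because $G$ is sparse. So there is no directed cycle.

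Let $h(u,v)$ be the length of the longest directed path that starts at $(u,v)$. Assign each edge $\{u,v\}$ to an end $v$ for which $h(u,v)\le h(v,u)$. Suppose $\{u,v\}$ and $\{w,v\}$ are both assigned to $v$, and their labels are not $n$-close. Then $(u,v)\to(v,w)$ and $(w,v)\to(v,u)$, so
$$h(u,v)>h(v,w)\ge h(w,v)>h(v,u)\ge h(u,v),$$
which is impossible.
\end{proof}

\section{Distributions of networks}

The vocabulary of $T_1$ is countable and cannot name $H$. In this section we use a distribution to place $H$ inside an internal structure for which Lemma \ref{l-orient} still holds.

\begin{df} A \emph{network} consists of:
\begin{itemize}
\item Disjoint sets of vertices and nodes.
\item A set of edges between vertices, each labeled by a node.
\item A symmetric function $\Delta$ from pairs of distinct nodes into $\BN$.
\item A partial function $e$ from ordered pairs of nodes into $\BN$.
\end{itemize}
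A set of vertices and nodes determines a \emph{subnetwork}, whose edges are those with both ends and the label in the set. An \emph{embedding} is an injection that preserves vertices, nodes, labeled edges, $\Delta$, and the defined values of $e$.
\end{df}

Definition \ref{d-close} makes sense in any network.

\begin{df} \label{d-orientable} A finite network is \emph{orientable} if:
\begin{itemize}
\item[(a)] For each $n$, ``$\mu=\nu$ or $\Delta(\mu,\nu)\ge n$'' is an equivalence relation on the nodes.
\item[(b)] For each node $\nu$, the partial function $e(\cdot,\nu)$ is injective.
\item[(c)] For each $n$ and each $n$-separated set $S$ of nodes, the edges with labels in $S$ have an orientation in which any two edges assigned to the same vertex have $n$-close labels.
\end{itemize}
\end{df}

Fix $H$ as in Theorem \ref{t-graph}, and let $\cu A$ be the network $(W,K,H,\Delta,e)$. By Lemma \ref{l-orient}, every finite subnetwork of $\cu A$ is orientable.

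\begin{df} A \emph{distribution} of $\cu A$ is a sequence $\langle\cu B_m,\pi_m\rangle_{m\in\BN}$ such that:
\begin{itemize}
\item Each $\cu B_m$ is an orientable network on a finite subset of $\BN$, and $\pi_m$ maps $W\cup K$ into $\BN$.
\item For each finite subnetwork $F$ of $\cu A$, the map $\pi_m$ embeds $F$ in $\cu B_m$ for all but finitely many $m$.
\end{itemize}
\end{df}

The next proof is the usual argument for embedding a structure in a reduced product under Martin's axiom.

\begin{lemma} \label{l-distribution} $\cu A$ has a distribution.
\end{lemma}

\begin{proof}
A condition consists of a number $k$, orientable networks $\langle\cu B_m\rangle_{m<k}$ on finite subsets of $\BN$, a finite subnetwork $F$ of $\cu A$, and a finite partial function $\sigma$ from $k\times(W\cup K)$ into $\BN$. A stronger condition, written with primes, extends each of these components. We also require that whenever $k\le m<k'$, the map $\sigma'(m,\cdot)$ is defined on $F$ and embeds $F$ in $\cu B'_m$.

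By the delta system lemma, among uncountably many conditions there are two with the same $k$, the same networks $\cu B_m$, and compatible functions $\sigma$. Taking unions of the last two components gives a common extension. So the partial order is ccc.

We can add any element to $F$. We can also increase $k$ by letting $\cu B_k$ be a copy of $F$. By $\MA$ there is a filter in which $k$ is unbounded and every element of $W\cup K$ occurs in some $F$. Let $\pi_m(a)$ be the value of $\sigma(m,a)$ given by the filter, or $0$ if there is none. This is a distribution.
\end{proof}

Orientability is an arithmetical property of the code of a finite network, so it applies to internal networks. For these, the values of $\Delta$ and $e$ and the number $n$ range over $M$, and the sets and orientations in (c) are internal.

\begin{df} $\cu M$ \emph{covers} $\cu A$ if there is an embedding, not necessarily internal, of $\cu A$ in an internal orientable network.
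\end{df}

\begin{lemma} \label{l-cover} If $\cu M$ has $\EP_{\aleph_2}$, then $\cu M$ covers $\cu A$.
\end{lemma}

\begin{proof}
Take a distribution of $\cu A$. Extend $m\mapsto\cu B_m$ to an internal function $g$. For each $a\in W\cup K$, extend $m\mapsto\pi_m(a)$ to an internal function $g_a$. For each finite subnetwork $F$ of $\cu A$, one formula with parameters says:
\begin{center}
$g(m)$ is an orientable network, and $a\mapsto g_a(m)$ embeds $F$ in $g(m)$.
\end{center}
This formula holds for all standard $m$ from some $k_F\in\BN$ on. By Remark \ref{r-overspill}, it holds on $[k_F,d_F]$ for some nonstandard $d_F$. There are $\aleph_2$ finite subnetworks, so by Lemma \ref{l-basic} (ii) there is a nonstandard $m$ with $m\le d_F$ for all $F$. Then $a\mapsto g_a(m)$ embeds $\cu A$ in $g(m)$.
\end{proof}

\section{Every $\omega_1$-chain has an upper bound} \label{s-chains}

\begin{thm} \label{t-chains} If $\cu M$ has $\EP_{\aleph_1}$ and covers $\cu A$, then $\cu M$ bounds $\omega_1$-chains.
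\end{thm}

\begin{proof}
Let $\langle c_\alpha\rangle_{\alpha<\omega_1}$ be an increasing chain of internal sequences. Identify $\cu A$ with its image in an internal orientable network $\cu B$. Let $K'$ be the set of nodes of $K$ of infinite height. By $\EP_{\aleph_1}$, there is an internal function $c$ from the nodes of $\cu B$ to sequences such that
$$c(\nu)=c_{\hgt(\nu)}\qquad\mbox{for all }\nu\in K.$$
For a node $\nu$ of $\cu B$ and $n\in M$, let $\theta(\nu,n)$ say that $c(\mu)$ is comparable with $c(\nu)$ for every node $\mu$ of $\cu B$ with $e(\mu,\nu)\le n$.

Let $\nu\in K'$. The function $e(\cdot,\nu)$ takes every standard value on $K$, and it is injective in $\cu B$. So every node $\mu$ of $\cu B$ for which $e(\mu,\nu)$ is standard belongs to $K$. Hence $\theta(\nu,k)$ holds for all $k\in\BN$. By Remark \ref{r-overspill} and Lemma \ref{l-basic} (ii), there is one nonstandard $n$ such that $\theta(\nu,n)$ holds for all $\nu\in K'$.

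Let $[\nu]$ be the code of the class of $\nu$ under the equivalence relation of Definition \ref{d-orientable} (a) for this $n$. Distinct nodes of $K$ lie in distinct classes, because $\Delta$ has standard values on $K$. So by $\EP_{\aleph_1}$ there is an internal function $t$ with $t([\nu])=\nu$ for all $\nu\in K$. Let
$$S=\{\nu\colon \nu \mbox{ is a node of }\cu B,\ t([\nu])=\nu,\mbox{ and }\theta(\nu,n)\}.$$
Then $S$ is internal and $n$-separated, and $K'\subseteq S$. If $\mu,\nu\in S$ are $n$-close, then $c(\mu)$ and $c(\nu)$ are comparable.

Take an internal orientation for $n$ and $S$ as in Definition \ref{d-orientable} (c). For each vertex $v$ of $\cu B$, the set
$$C_v=\{c(\nu)\colon \nu\mbox{ is the label of an edge assigned to }v\}$$
is an internal set of pairwise comparable sequences. Every edge of $H$ has its label in $K'$, so the orientation restricts to an orientation of $H$. By Theorem \ref{t-graph}, there is a $v\in W$ such that $c_\alpha\in C_v$ for unboundedly many $\alpha<\omega_1$. The longest member of $C_v$ extends every $c_\alpha$.
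\end{proof}

\begin{cor} \label{c-chains} If $\cu M^{feq}$ is $\aleph_3$-saturated, then $\cu M$ bounds $\omega_1$-chains.
\end{cor}

\begin{proof} By Lemmas \ref{l-EP} and \ref{l-cover} and Theorem \ref{t-chains}.
\end{proof}

\section{Singular cardinals of cofinality $\omega_1$}

The first three results of this section are proved in ZFC, under the following hypothesis.

\begin{itemize}
\item[$(*)$] $\kappa$ is a singular cardinal of cofinality $\omega_1$, $\cu M$ has $\EP_\lambda$ for every $\lambda<\kappa$, and $\cu M$ bounds $\omega_1$-chains.
\end{itemize}

We need to combine $\omega_1$ internal functions into one. Any internal list of these functions has extra terms, and those terms may give wrong values. The next lemma provides a list in which a search for the first failure of a given property stops at one of the intended terms.

\begin{lemma} \label{l-list} Assume $(*)$. Let $\langle b_\alpha\rangle_{\alpha<\omega_1}$ be elements of $M$, and let $\cu X$ be a family of at most $\kappa$ definable subsets of $M$. Then there are an internal sequence $s$ and positions $\langle i_\alpha\rangle_{\alpha<\omega_1}$ in $s$ such that for each $\alpha$:
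\begin{itemize}
\item[(i)] $s(i_\alpha)=b_\alpha$.
\item[(ii)] If $X\in\cu X$ and $b_\beta\in X$ for all $\beta<\alpha$, then $s(i)\in X$ for all $i<i_\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
First note that any set of at most $\kappa$ nonstandard elements has a nonstandard lower bound. To see this, split the set into $\omega_1$ pieces of cardinality less than $\kappa$. Apply Lemma \ref{l-basic} (ii) to each piece, and then to the resulting $\omega_1$ lower bounds.

We may assume $M\in\cu X$. Let
$$\cu X_\alpha=\{X\in\cu X\colon b_\beta\in X\mbox{ for all }\beta<\alpha\}.$$
We construct an increasing chain of internal sequences $s_\alpha$ such that all terms of $s_\alpha$ belong to each $X\in\cu X_\alpha$. Let $s_0$ be empty, and let $s_{\alpha+1}$ be $s_\alpha$ followed by $b_\alpha$.

Suppose $\alpha$ is a limit ordinal, and let $\langle\alpha_k\rangle_{k\in\BN}$ be increasing and cofinal in $\alpha$. Take an internal $g$ with $g(k)=s_{\alpha_k}$ for $k\in\BN$. For each $X\in\cu X_\alpha$, the following statement holds for all standard $n$:
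\begin{center}
$g(0),\ldots,g(n)$ is an increasing chain of sequences with all terms in $X$.
\end{center}
By Remark \ref{r-overspill} and the first paragraph, there is one nonstandard $n$ for which it holds for every $X\in\cu X_\alpha$. Put $s_\alpha=g(n)$.

Finally, let $s$ be an internal upper bound of the chain, and let $i_\alpha$ be the length of $s_\alpha$.
\end{proof}

\begin{lemma} \label{l-separate} Assume $(*)$. If $C,Z\subseteq M$ are disjoint, $|C|<\kappa$, and $|Z|\le\kappa$, then some internal set contains $C$ and is disjoint from $Z$.
\end{lemma}

\begin{proof}
Write $Z=\bigcup_{\alpha<\omega_1}Z_\alpha$ with $|Z_\alpha|<\kappa$. By Lemma \ref{l-basic} (i), choose internal sets $B_\alpha\supseteq C$ with $B_\alpha\cap Z_\alpha=\emptyset$. Regard each element of $M$ as the code of a set. Apply Lemma \ref{l-list} to the $B_\alpha$ and the definable sets $\{B\colon z\in B\}$ for $z\in Z$.

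Let $h(x)$ be the least position $i$ with $x\notin s(i)$, or the length of $s$ if there is none. The function $h$ is definable. If $z\in Z$, then $h(z)=i_\alpha$, where $\alpha$ is least with $z\notin B_\alpha$. If $x\in C$, then $x\in s(i_\alpha)$ for every $\alpha$, so $h(x)$ is not one of the $i_\alpha$.

The sets $h[C]$ and $\{i_\alpha\colon\alpha<\omega_1\}$ are thus disjoint, and both have cardinality less than $\kappa$. By Lemma \ref{l-basic} (i), some internal $Y$ contains the first and is disjoint from the second. Then $\{x\in B_0\colon h(x)\in Y\}$ is as required.
\end{proof}

\begin{thm} \label{t-glue} If $(*)$ holds, then $\cu M$ has $\EP_\kappa$.
\end{thm}

\begin{proof}
Let $f\colon A\to M$ with $|A|\le\kappa$. Partition $A$ into sets $A_\alpha$, $\alpha<\omega_1$, of cardinality less than $\kappa$. Extend $f\res A_\alpha$ to an internal function $g_\alpha$. By Lemma \ref{l-separate}, we may shrink $g_\alpha$ so that $A\cap\dom g_\alpha=A_\alpha$.

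For $a\in M$, let $X_a$ be the set of elements that do not code a function defined at $a$. Apply Lemma \ref{l-list} to the $g_\alpha$ and the family $\{X_a\colon a\in A\}$. Define $g(a)=s(i)(a)$, where $i$ is the least position with $s(i)\notin X_a$, if there is one. The domain of $g$ is the union of the domains of the functions listed in $s$, so $g$ is internal.

If $a\in A_\alpha$, then $g_\beta\in X_a$ for all $\beta<\alpha$, and $g_\alpha\notin X_a$. So the least position is $i_\alpha$, and $g(a)=g_\alpha(a)=f(a)$.
\end{proof}

\begin{thm} \label{t-main} Assume $\MA$ and $\KH$, and let $\kappa$ be a singular cardinal of cofinality $\omega_1$. For every model $\cu M$ of $T_1$, if $\cu M^{feq}$ is $\kappa$-saturated then it is $\kappa^+$-saturated. Hence $\Tf$ does not have PC-exact saturation at $\kappa$.
\end{thm}

\begin{proof}
By Lemma \ref{l-EP}, $\cu M$ has $\EP_\lambda$ for all $\lambda<\kappa$. Since $\kappa>\aleph_3$, Corollary \ref{c-chains} shows that $\cu M$ bounds $\omega_1$-chains. So $\cu M$ has $\EP_\kappa$ by Theorem \ref{t-glue}, and $\cu M^{feq}$ is $\kappa^+$-saturated by Lemma \ref{l-EP}.
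\end{proof}

\begin{cor} \label{c-krs} There is a ccc extension of $L$ in which $\kappa=\aleph_{\omega_1}$ is a strong limit cardinal satisfying (\ref{e-krs}), but the countable NSOP$_1$ theory $\Tf$ does not have PC-exact saturation at $\kappa$.
\end{cor}

\begin{proof}
$L$ satisfies the GCH, $\KH$, and $\square_\kappa$. Force Martin's axiom with $2^{\aleph_0}=\aleph_3$ by a ccc partial order of cardinality $\aleph_3$. Cardinals and cofinalities are preserved, so $\KH$ and $\square_\kappa$ remain true. A count of names shows that $2^\lambda=\lambda^+$ still holds for all $\lambda\ge\aleph_3$. Now apply Theorem \ref{t-main}.
\end{proof}

Any positive result at cofinality $\omega_1$ must therefore use a hypothesis beyond (\ref{e-krs}). By Theorem \ref{t-glue}, it must also produce a model of $T_1$ that has an unbounded $\omega_1$-chain even though its $\Tf$-reduct is $\kappa$-saturated. This leaves the following question.

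\begin{question}
Assume the GCH. Does $\Tf$ have PC-exact saturation at some singular cardinal?
\end{question}

\end{document}
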